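\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thmint}{Theorem}
\renewcommand{\thethmint}{\Alph{thmint}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\HCF}{HCF$_+$}

\title{Positive Hermitian curvature flow on complex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Ustinovskiy's Hermitian curvature flow on compact complex surfaces, starting from an arbitrary Hermitian metric. We prove a two-sided comparison principle and deduce that the flow continues as long as the metric is bounded below. On a surface modelled on one of Wall's geometries, a solution is immortal if and only if the surface is aspherical. We determine the Gromov--Hausdorff limit of the normalized solution on all these aspherical surfaces except the Inoue surfaces $S^\pm$. On the properly elliptic ones, on those of general type and on the Inoue surfaces $S^0$, the blowdown of every solution converges to a homogeneous expanding soliton.
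\end{abstract}

\maketitle

\section{Introduction}

The \emph{positive Hermitian curvature flow} (\HCF) is the member of the Streets--Tian family \cite{ST} singled out by Ustinovskiy \cite{U1} because it preserves Griffiths positivity. On a compact Hermitian manifold $(X,g_0)$ it reads
\begin{equation}\label{flow}
\partial_tg=-S(g)-Q(g),\qquad g(0)=g_0,\qquad
Q_{i\bar j}=\tfrac12g^{m\bar n}g^{k\bar l}T_{mk\bar j}T_{\bar n\bar li},
\end{equation}
where $S$ is the second Chern--Ricci curvature and $T$ is the Chern torsion. There is a unique solution on a maximal interval $[0,T_{\max})$. For K\"ahler $g_0$ it is the K\"ahler--Ricci flow.

One hopes that flows of this kind detect the type of a complex surface and produce its canonical geometry. For locally homogeneous initial metrics, where the equations are ODEs, this was confirmed by Boling \cite{Bol} for the pluriclosed flow and by Pediconi and Pujia \cite{PP} for the gradient flow of \cite{ST}. Pediconi and Pujia proposed the same study for \eqref{flow}, and they expected blowdowns of their solutions to be expanding solitons. We treat these questions for \eqref{flow} \emph{with no assumption on $g_0$}.

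Call a compact complex surface \emph{geometric} if it admits some locally homogeneous Hermitian metric. All Kodaira, Inoue and minimal non-K\"ahler properly elliptic surfaces are geometric. Call a Hopf surface \emph{diagonal} if it is finitely covered by the quotient of $\C^2\setminus\{0\}$ by a diagonal matrix. Our first result decides long-time existence.

\begin{thmint}\label{A}
Let $g_0$ be any Hermitian metric on a geometric surface $X$. Then $T_{\max}=\infty$ if and only if $X$ is aspherical. In particular, on a non-K\"ahler geometric surface, $T_{\max}<\infty$ if and only if $X$ is a Hopf surface. Moreover, $T_{\max}<\infty$ for every Hermitian metric on every diagonal Hopf surface.
\end{thmint}

The next two results describe the immortal solutions. K\"ahler--Einstein metrics are normalized by $\mathrm{Ric}(g_{KE})=-g_{KE}$.

\begin{thmint}\label{B}
Let $g_0$ be any Hermitian metric on a geometric surface $X$, and let $t\to\infty$.
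\begin{enumerate}[i)]
\item If $X$ is a torus or is hyperelliptic, $g(t)$ converges smoothly to a flat K\"ahler metric.
\item If $X$ is a Kodaira surface, $(X,g(t)/t)$ converges to a point.
\item If $X$ is properly elliptic, $(X,g(t)/t)$ converges to the base curve with its orbifold metric $g_{KE}$.
\item If $X$ is an Inoue surface of type $S^0$, $(X,g(t)/t)$ converges to a circle whose length is independent of $g_0$.
\item If $X$ is covered by the ball or the bidisc, $g(t)/t$ converges smoothly to $g_{KE}$.
\end{enumerate}
In ii)--iv) the convergence is in the Gromov--Hausdorff sense.
\end{thmint}

\begin{thmint}\label{C}
In cases iii)--v), the Chern curvature and torsion satisfy $|\Omega|+|\nabla T|+|T|^2\le C/t$. There are biholomorphisms $\delta_\sigma$ of the universal cover $\widetilde X$ such that, as $\sigma\to\infty$, the solutions $\sigma^{-1}\delta_\sigma^*g(\sigma t)$ converge in $C^\infty_{loc}(\widetilde X\times(0,\infty))$ to the expanding solitons
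\[
t\frac{|dz|^2}{2y^2}+|dw|^2,\qquad t\frac{|dz|^2}{2y^2}+\frac yt|dw|^2,\qquad t\,g_{KE},
\]
respectively. Here $(z,w)\in\Hy\times\C$, $\Hy$ is the upper half-plane and $y=\operatorname{Im}z$.
\end{thmint}

These theorems rest on a regularity theory valid on every surface.

\begin{thmint}\label{D}
Let $(X,h)$ be any compact Hermitian surface and $g(t)$ any solution to \eqref{flow} on $X$.
\begin{enumerate}[i)]
\item There is $C=C(X,h)$ such that $g(t_0)\ge\delta h$ implies $T_{\max}\ge t_0+\delta/C$.
\item If $X$ has a holomorphic map with finite fibers to a K\"ahler manifold of nonpositive bisectional curvature, then $T_{\max}=\infty$. This applies whenever the Albanese map of $X$ is finite.
\end{enumerate}
\end{thmint}

The difficulty is that the torsion term of \eqref{flow} enters the Schwarz lemma with the unfavorable sign. Our main observation, Lemma \ref{touch}, is that in dimension two it is exactly absorbed at a point where two metrics touch.

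Earlier work on the \HCF\ mostly concerns preserved curvature conditions \cite{U1,U3}, homogeneous manifolds \cite{U2,PaPo} and conformally balanced metrics \cite{FP}. To our knowledge, Theorems \ref{A} and \ref{B} are new even for tori. The closest results concern other flows.

For the pluriclosed flow, whose initial metric must be pluriclosed, long-time existence is known on nonpositively curved backgrounds \cite{S16}, on K\"ahler manifolds up to the cohomological time \cite{S26}, and on several non-K\"ahler fibrations \cite{GJS,FSV}. As in the last two papers, we estimate the transverse part of the metric first. Gallo and Vezzoni \cite{GV} prove a Calabi-type estimate for Hermitian flows, and long-time existence results for $\partial_tg=-S$. The limit spaces in Theorem \ref{B} are of the same kinds as those found for special solutions in \cite{TW,Bol,PP}.

We do not determine the asymptotics on Inoue surfaces $S^\pm$, the blowdown on Kodaira surfaces, or the existence time on non-diagonal Hopf surfaces. Our method does not apply to the gradient flow studied in \cite{PP}.

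Section \ref{prel} collects background. Section \ref{gen} contains the comparison principle, the regularity theory and the proof of Theorem \ref{D}. Section \ref{cases} treats the geometries one at a time. Section \ref{blow} identifies the collapsed limits and completes the proofs.

\section{Preliminaries}\label{prel}

\subsection{Basics on the \HCF}

Put $H=g^{-1}$. For $(1,0)$-vectors and covectors write $g(v)=g_{i\bar j}v^i\bar v^j$ and $H(\xi)=H^{i\bar j}\xi_i\bar\xi_j$. Distances refer to $2\operatorname{Re}(g_{i\bar j}dz^i\otimes d\bar z^j)$. Set $\Delta=H^{i\bar j}\partial_i\partial_{\bar j}$ and $\Box=\partial_t-\Delta$. With two indices raised, the Chern curvature is
\begin{equation}\label{curv}
\Omega_{m\bar n}^{i\bar j}=\partial_m\partial_{\bar n}H^{i\bar j}-g_{k\bar l}\,\partial_mH^{i\bar l}\partial_{\bar n}H^{k\bar j}.
\end{equation}
Where $H$ is the identity we have $\partial_mH^{i\bar n}=-\Gamma^i_{mn}$ and $Q^{i\bar j}=\sum\Gamma^i_{mn}\overline{(\Gamma^j_{mn}-\Gamma^j_{nm})}$. So \eqref{flow} becomes (cf.\ \cite{U2})
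\begin{equation}\label{P}
\partial_tH^{i\bar j}=P(H)^{i\bar j}:=\Delta H^{i\bar j}-\partial_mH^{i\bar n}\partial_{\bar n}H^{m\bar j}.
\end{equation}
Hats denote the tensors of a second metric $\hat g$, and
\[
\hat\Omega(H,\xi):=H^{m\bar n}\hat\Omega_{m\bar n}^{i\bar j}\xi_i\bar\xi_j,\qquad \hat Q(\xi):=\hat Q^{i\bar j}\xi_i\bar\xi_j\ge0 .
\]
Thus $P(\hat H)(\xi)=\hat\Omega(\hat H,\xi)+\hat Q(\xi)$.

A nonvanishing local holomorphic vector field $V$ satisfies $\Delta g(V)=|\nabla V|^2-S(V)$. Since $Q\ge0$, along the flow we get
\begin{equation}\label{boch}
\Box g(V)\le0,\qquad \Box\log g(V)\le-\frac{|(\nabla V)^\perp|^2}{g(V)},\qquad \Box\log\det g=-\tr_gQ\le0,
\end{equation}
where $\perp$ is the projection orthogonal to $V$.

The next lemma is an integrated form of Ustinovskiy's monotonicity of the second scalar curvature \cite{U3}.

\begin{lem}\label{W}
Let $dV$ be a volume form of mass one on a compact surface, whose local density $\rho$ has plurisubharmonic logarithm. Along the flow, the vector field $W^i=\rho^{-1}\partial_{\bar j}(\rho H^{i\bar j})$ satisfies $\int g(W)\,dV\le2/t$.
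\end{lem}

\begin{proof}
In a chart put $U^i=\partial_{\bar j}H^{i\bar j}$ and $R=\partial_iU^i-g(U)$. Expanding gives
\begin{equation}\label{R}
R=\rho^{-1}\partial_i(\rho W^i)-g(W)-\Delta\log\rho,
\end{equation}
so $R$ is a global function. Differentiating \eqref{P} gives
\[
\Box U^i=-\partial_mH^{i\bar n}\partial_{\bar n}U^m,\qquad \Box(\partial_iU^i)=-\partial_{\bar n}U^m\,\overline{\partial_{\bar m}U^n}.
\]
At a given point and time we can arrange $H=I$, and also $U=0$ by prescribing the differential of the Jacobian of the chart. There
\[
\Box R=\sum|\partial_mU^n|^2+\sum|\partial_{\bar m}U^n|^2-\partial_{\bar n}U^m\,\overline{\partial_{\bar m}U^n}\ge\tfrac12R^2.
\]
Hence $R\ge-2/t$. Now integrate \eqref{R}.
\end{proof}

\subsection{Complex model geometries}\label{models}

By Wall's classification \cite{Wall} (see also \cite{Ino,Br} and \cite[\S\S2--3]{PP}), a geometric surface has a finite unramified cover of one of the following kinds:
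\begin{enumerate}[a)]
\item a torus, a ball quotient, or a quotient of the bidisc by a group preserving the factors;
\item a primary Kodaira surface, a principal elliptic bundle over a curve of genus at least two, or an Inoue surface of type $S^0$ or $S^+$;
\item $\C P^2$, a diagonal primary Hopf surface, or a quotient of $\C P^1\times\Sigma$, with $\Sigma\in\{\C P^1,\C,\Hy\}$, by isometries preserving the factors.
\end{enumerate}
Those in a) and b) are aspherical, and those in c) are not. The flow lifts to finite covers with the same existence time, so we may work on these covers.

We call the surfaces in b) \emph{foliated models}. They carry metrics given in local coordinates $(z,w)=(z^1,z^2)$ by
\[
h_{a,b}=a\,\gamma(z)|dz|^2+b\,\phi(z)|dw+c\,dz|^2,\qquad a,b>0,
\]
where both summands are globally defined. Here $\partial_z\partial_{\bar z}\log\gamma=\varepsilon\gamma$, with $\varepsilon=0$ on Kodaira surfaces and $\varepsilon=1$ otherwise. The data are as follows; see \cite{TW} for the Inoue surfaces.
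\begin{itemize}
\item On principal elliptic bundles, including primary Kodaira surfaces, $\phi=1$ and $dw+c(z)dz$ is a connection form. By Hodge theory on the base we may take $\partial_{\bar z}c=\kappa\gamma$ with $\kappa$ constant. On Kodaira surfaces $\kappa\ne0$.
\item On $S^0$ we have $\gamma=1/(2y^2)$, $\phi=y$ and $c=0$. The surface is the quotient of $\Hy\times\C$ by a lattice of translations in $\R\times\C$ with dense projection to $\R$, together with $(z,w)\mapsto(\alpha z,\beta w)$, where $\alpha>1$ and $\alpha|\beta|^2=1$.
\item On $S^+$ we have $\gamma=1/(2y^2)$, $\phi=1$ and $c=-(\operatorname{Im}w-m\log y)/y$ for some $m\in\R$.
\end{itemize}
Put $s=\sqrt{b/a}$ and $w'=sw$. Then $a^{-1}h_{a,b}=\gamma|dz|^2+\phi|dw'+s\,c(z,w'/s)dz|^2$. Since $c$ is real affine in $w$, a finite cover by bounded charts shows that
\begin{equation}\label{bg}
|\hat\Omega|+|\hat T|^2\le C(K)/a\qquad\text{for }\hat g=h_{a,b}\text{ with }b\le Ka.
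\end{equation}

On a principal bundle we can center the coordinates so that $\gamma=1+\varepsilon|z|^2$ and $c=\kappa\bar z$ up to $O(|z|^3)$. To the same order,
\[
\hat H^{1\bar1}=(1-\varepsilon|z|^2)/a,\qquad \hat H^{2\bar1}=-\kappa\bar z/a,\qquad \hat H^{2\bar2}=1/b+|\kappa z|^2/a.
\]
On any foliated model, for $\hat H(\xi)=1$ let $\theta=|\xi(\partial_z-c\partial_w)|^2/(a\gamma)\in[0,1]$. On principal bundles, \eqref{curv} and \eqref{P} then give
\begin{equation}\label{pb}
\hat\Omega(H,\xi)=\gamma H^{1\bar1}\Big(-\varepsilon\theta+|\kappa|^2\frac ba(1-2\theta)\Big),\qquad \hat Q(\xi)=|\kappa|^2\frac b{a^2}\theta .
\end{equation}

\subsection{Parabolic estimates}

Let $\mathcal M^\pm$ be Pucci's extremal operators on $\R^4$, with fixed ellipticity constants. We use two results of Krylov--Safonov theory for continuous viscosity sub- and supersolutions \cite{Wang,IS}.

\smallskip\noindent\emph{Weak Harnack inequality.} There are $\epsilon,C>0$ such that, if $u\ge0$ and $\partial_tu\ge\mathcal M^-(D^2u)$ on $B_{2r}\times(-4r^2,0]$, then
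\[
\Big(r^{-6}\int_{B_r\times(-3r^2,-2r^2)}u^\epsilon\Big)^{1/\epsilon}\le C\inf_{B_r\times(-r^2,0]}u .
\]

\noindent\emph{Local maximum principle.} If $u\ge0$ and $\partial_tu\le\mathcal M^+(D^2u)+\chi$ on $B_r\times(-r^2,0]$, with $\chi$ continuous, then $u(0,0)\le C_r(\|u\|_{L^5}+\|\chi\|_{L^5})$.

\section{\HCF\ on arbitrary surfaces}\label{gen}

\subsection{The comparison principle}

\begin{lem}\label{touch}
Let $g,\hat g$ be Hermitian metrics near a point $x$ of a complex surface, and let $e=\pm1$. Suppose that $e(H-\hat H)\ge0$ near $x$, and that $\xi\ne0$ lies in the kernel of $H-\hat H$ at $x$. Then at $x$
\[
e\big(P(H)(\xi)-\hat\Omega(H,\xi)-\hat Q(\xi)\big)\ge0 .
\]
\end{lem}

\begin{proof}
Put $D=H-\hat H$ and choose coordinates with $\xi=dz^1$ at $x$. At $x$, the entries $D^{1\bar1},D^{1\bar2}$ and the differential of $D^{1\bar1}$ vanish. Set
\[
d=D^{2\bar2}(x),\qquad \alpha_m=\partial_mD^{1\bar2}(x),\qquad \beta^m=\partial_{\bar2}\hat H^{m\bar1}(x).
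\]
From \eqref{P} and \eqref{curv},
\begin{align*}
P(H)^{1\bar1}&=P(\hat H)^{1\bar1}+d\,\partial_2\partial_{\bar2}\hat H^{1\bar1}+\Delta D^{1\bar1}-2\operatorname{Re}(\alpha_m\beta^m)-|\alpha_2|^2,\\
\hat\Omega(H,\xi)+\hat Q(\xi)&=P(\hat H)^{1\bar1}+d\big(\partial_2\partial_{\bar2}\hat H^{1\bar1}-\hat g(\beta)\big).
\end{align*}
Their difference is
\[
\mathcal E=\Delta D^{1\bar1}-|\alpha_2|^2-2\operatorname{Re}(\alpha_m\beta^m)+d\,\hat g(\beta).
\]
If $d=0$, the semidefinite matrix $D$ vanishes at $x$. Then $\alpha=0$ and $e\mathcal E=e\Delta D^{1\bar1}\ge0$.

If $d\neq0$, then $ed=|d|$, and $e(D^{1\bar1}-|D^{1\bar2}|^2/D^{2\bar2})$ has a local minimum at $x$. Therefore
\[
e\Delta D^{1\bar1}\ge\frac{H(\alpha)}{|d|}=\frac{\hat H(\alpha)}{|d|}+e|\alpha_2|^2 .
\]
The terms in $|\alpha_2|^2$ cancel, and Cauchy--Schwarz gives
\[
e\mathcal E\ge \hat H(\alpha)/|d|-2|\alpha_m\beta^m|+|d|\,\hat g(\beta)\ge0.\qedhere
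\]
\end{proof}

Let $g(t)$ solve \eqref{flow} on a compact surface, and let $\hat g(t)$ be any smooth family of metrics. Denote by $\lambda(t),\Lambda(t)$ the best constants in
\[
\lambda\hat H\le H\le\Lambda\hat H\quad\text{on }X.
\]
They are locally Lipschitz. Applying Lemma \ref{touch} to $\Lambda\hat H$ and $\lambda\hat H$ gives, for almost every $t$,
\begin{align}
(\log\Lambda)'&\le\hat\Omega(H,\xi)+\Lambda\hat Q(\xi)-\partial_t\hat H(\xi),\label{up}\\
(\log\lambda)'&\ge\hat\Omega(H,\xi)+\lambda\hat Q(\xi)-\partial_t\hat H(\xi).\label{low}
\end{align}
In each line, $\xi$ is a covector with $\hat H(\xi)=1$ that realizes the constant in question.

There is also a local version. Fix $\hat g$ and let $\ell(x,t)$ be the largest eigenvalue of $H$ relative to $\hat H$. In the viscosity sense,
\begin{equation}\label{visc}
\Box\log\ell\le C\ell\big(|\hat\Omega|+|\hat T|^2+|\partial\log\ell|_{\hat g}^2\big),
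\end{equation}
with $C$ universal. Indeed, let a smooth $\psi$ touch $\log\ell$ from above, and apply Lemma \ref{touch} to $e^\psi\hat H$. The conformal factor adds $\partial\bar\partial\psi\otimes\mathrm{Id}$ to the curvature and $-\partial\psi\wedge\mathrm{Id}$ to the torsion, which gives \eqref{visc}.

\subsection{Regularity}

The following Liouville theorem uses the weak Harnack inequality in the manner of Caffarelli's work on elliptic systems \cite{Caf}.

\begin{lem}\label{liou}
A solution to \eqref{P} on $\C^2\times(-\infty,0]$ with $K^{-1}I\le H\le KI$ is constant.
\end{lem}

\begin{proof}
Let $u$ be a bounded viscosity subsolution of $\Box$. The weak Harnack inequality, applied to $\sup u-u$, shows that $u$ tends to $\sup u$ in normalized measure on $B_r\times(-3r^2,-2r^2)$ as $r\to\infty$.

By \eqref{boch} this applies to $g(V)$ for every constant $V$. By polarization, $g$ tends in this sense to a constant metric $\hat g$, and $g\le\hat g$ everywhere.

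Take this $\hat g$ in \eqref{visc}. Then $\Box\log\ell\le N|\partial\log\ell|^2_g$ for some $N$, so $\ell^N$ is a bounded subsolution. It tends to $1$ in measure, hence $\ell\le1$. Thus $g\ge\hat g$ as well.
\end{proof}

\begin{prop}\label{reg}
If $H$ solves \eqref{P} on $\overline{B_r}\times[-r^2,0]\subset\C^2\times\R$ and $K^{-1}I\le H\le KI$, then $|D^kH|(0,0)\le C(K,k)r^{-k}$ for all $k\ge1$.
\end{prop}

\begin{proof}
The equation is invariant under $H\mapsto H(rz,r^2t)$, so let $r=1$. A bound on $DH$ gives interior bounds on all derivatives. Indeed, $\Box H$ is then bounded, and one applies the H\"older, $W^{2,1}_p$ and Schauder estimates in turn.

Suppose the bound for $k=1$ fails along a sequence of solutions. For each of them, choose a maximum point of $\min(1-|z|,\sqrt{1+t})\,|DH|$, and rescale parabolically about it so that $|DH|(0,0)=1$. The rescaled solutions satisfy $|DH|\le2$ on cylinders exhausting $\C^2\times(-\infty,0]$. A subsequence converges smoothly to a nonconstant solution, contradicting Lemma \ref{liou}.
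\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
i) With $\hat g=h$, \eqref{up} and \eqref{low} give $(1/\Lambda)'\ge-C$ and $(\log\lambda)'\ge-C\Lambda$. If $T_{\max}<t_0+\delta/C$, then $g(t)$ stays uniformly equivalent to $h$. By Proposition \ref{reg} it converges smoothly to a metric as $t\to T_{\max}$. The flow then extends, a contradiction.

ii) Let $\pi:X\to(Y,k)$ be the map and $\varpi=\pi^*k$. Each fiber has a neighborhood which is a disjoint union of coordinate balls. So $\pi(X)$ is covered by finitely many open sets $U_j$ such that $\pi^{-1}(U_j)$ carries a flat K\"ahler metric $h_j$. Choose nonnegative $\chi_j\in C_c^\infty(U_j)$ with no common zero on $\pi(X)$, and put $h=\sum(\chi_j\circ\pi)^2h_j$.

Curvature decreases in holomorphic subbundles, so $\Omega(u,\bar u,v,\bar v)$ is subadditive in the metric. The forms $\chi_j^2\partial\bar\partial\log\chi_j$ are bounded, and $\chi_j^2$ vanishes to fourth order at its zeros. Hence
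\[
\Omega^h(u,\bar u,v,\bar v)\le C\varpi(u)h(v),\qquad |T^h|^2_h\le C\tr_h\varpi,
\]
the second bound holding because each $h_j$ is K\"ahler.

Take $\hat g=\varpi+\epsilon h$ with $\epsilon=\epsilon_0e^{-Nt}$. After scaling $k$ and choosing $\epsilon_0$ small, $\Lambda(0)\le1$. Let $v$ be $\hat g$-dual to $\xi$, and suppose $\Lambda\le2$, so that $\tr_g\varpi\le4$. View $T^{1,0}X$ as a subbundle of $\pi^*T^{1,0}Y\oplus T^{1,0}X$. The curvature assumption on $k$ gives $\hat\Omega(H,\xi)\le C\epsilon h(v)$. Since $k$ is K\"ahler and $\det_h\hat g\ge\epsilon\tr_h\varpi$,
\[
\hat Q(\xi)\le C\epsilon^2|T^h|_h^2\,h(v)/{\det}_h\hat g\le C\epsilon h(v).
\]
Finally, $\partial_t\hat H(\xi)=N\epsilon h(v)$. For large $N$, \eqref{up} therefore preserves $\Lambda\le1$. Thus $g(t)\ge\epsilon_0e^{-Nt}h$, and i) applies.
\end{proof}

\section{\HCF\ on geometric surfaces}\label{cases}

From now on $g(t)$ is an arbitrary solution, and constants may depend on $g_0$.

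\subsection{Hopf, ruled and rational surfaces}

\begin{prop}\label{fin}
On the surfaces in c), $T_{\max}<\infty$.
\end{prop}

\begin{proof}
Let a Hopf surface be defined by $\operatorname{diag}(\alpha_1,\alpha_2)$, with $a_i=\log|\alpha_i|^2>0$. As in \cite{GO}, define $\Phi$ on $\C^2\setminus\{0\}$ by $\sum|z_i|^2e^{-a_i\Phi}=1$. The generator sends $\Phi$ to $\Phi+1$, so $\hat g=\sum e^{-a_i\Phi}|dz_i|^2$ descends to $X$.

The holomorphic field $E=\sum a_iz_i\partial_i$ satisfies $E\Phi=1$, so it lies in the kernel of $\partial\bar\partial\Phi$. The sublevel sets of $\Phi$ are ellipsoids, so $\sqrt{-1}\partial\bar\partial\Phi$ is positive on $\ker\partial\Phi$. This form is therefore semipositive and nowhere zero. The curvature of $\hat g$ is $\operatorname{diag}(a_1,a_2)\,\partial\bar\partial\Phi$, whence
\[
\hat\Omega(H,\xi)\ge\min(a_1,a_2)\Delta\Phi\ge\lambda/C.
\]
By \eqref{low}, $\lambda'\ge\lambda^2/C$, and so $T_{\max}<\infty$. On $\C P^2$ the Fubini--Study metric gives the same inequality.

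On a quotient of $\C P^1\times\Sigma$, let $\phi(w)|dw|^2$ be the round metric with $\partial_w\partial_{\bar w}\log\phi=-\phi$. By \eqref{boch}, the global function $q=g(\partial_w)/\phi$ satisfies $\Box\log q\le-\phi H(dw)\le-1/q$. Hence $(\max q)'\le-1$.
\end{proof}

\subsection{Tori and locally symmetric surfaces}

\begin{lem}\label{trans}
Suppose $\gamma(z)|dz|^2$ is globally defined on $X$ and $\partial_z\partial_{\bar z}\log\gamma=\varepsilon\gamma$, with $\varepsilon\in\{0,1\}$. Put $A=\gamma H^{1\bar1}$. Then $\max A$ is nonincreasing, and $A\le1/t$ if $\varepsilon=1$.
\end{lem}

\begin{proof}
At a spatial maximum of $A$ we have $\partial_2H^{1\bar1}=0$. There \eqref{P} gives
\[
\Box\log H^{1\bar1}=-|\partial_2H^{1\bar2}|^2/H^{1\bar1}\le0.
\]
Hence $(\log\max A)'\le-\varepsilon\max A$.
\end{proof}

\begin{prop}\label{sym}
On the surfaces in a), $T_{\max}=\infty$. On a torus, $g(t)$ converges smoothly to a flat metric. In the other cases, $g(t)/t\to g_{KE}$ smoothly.
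\end{prop}

\begin{proof}
Long-time existence follows from Theorem \ref{D} applied to the identity map.

\emph{Tori.} For every flat $\hat g$, $\Lambda$ is nonincreasing and $\lambda$ is nondecreasing. Proposition \ref{reg} on the universal cover gives $|D^kg|\le C_kt^{-k/2}$. So a sequence $g(t_j)$, $t_j\to\infty$, converges to a flat metric. Taking this limit as $\hat g$ gives full convergence.

\emph{Ball quotients.} For $\hat g=g_{KE}$ we have $\hat\Omega(H,\xi)=-\frac13(\tr_g\hat g+H(\xi))$. With $r=\Lambda/\lambda$, \eqref{up} and \eqref{low} yield
\[
(1/\Lambda)'\ge\tfrac13(2+1/r),\qquad(1/\lambda)'\le\tfrac13(2+r),\qquad(\log r)'\le-\tfrac13\lambda(r-1).
\]
Thus $r$ is nonincreasing and $\lambda\ge1/(C+Ct)$. It follows that $r\to1$, and then $t\lambda,t\Lambda\to1$. Proposition \ref{reg}, applied to the solutions $\sigma^{-1}g(\sigma t)$, makes the convergence smooth.

\emph{Bidisc quotients.} Write $g_{KE}=\sum\gamma_i(z^i)|dz^i|^2$, $A_i=\gamma_iH^{i\bar i}$ and $p_i=g_{i\bar i}/\gamma_i$. By \eqref{boch} and Lemma \ref{trans},
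\[
\Box\log(p_i/t)\le A_i-1/t-|(\nabla\partial_i)^\perp|^2/g_{i\bar i}\le0 .
\]
So $\max p_i/t$ decreases to a limit $m_i\ge1$, and $g(t)/t$ is uniformly equivalent to $g_{KE}$ for $t\ge1$. By Proposition \ref{reg}, any sequence $\sigma_j^{-1}g(\sigma_jt)$ with $\sigma_j\to\infty$ subconverges smoothly on $X\times(0,\infty)$.

In the limit $\max p_i/t\equiv m_i$. The strong maximum principle gives $p_i=m_it$, $A_i=1/t$ and $(\nabla\partial_i)^\perp=0$. The last identity makes $g_{2\bar1}/g_{1\bar1}$ holomorphic, while the first two give
\[
|g_{2\bar1}/g_{1\bar1}|^2=(1-1/m_1)\,m_2\gamma_2/(m_1\gamma_1).
\]
Since $\log(\gamma_2/\gamma_1)$ is not pluriharmonic, $m_1=1$ and $g_{2\bar1}=0$. Likewise $m_2=1$. So every limit is $t\,g_{KE}$.
\end{proof}

\subsection{Long-time existence on foliated models}

The diagonal entries of $H$ and $g$ in the natural $h_{1,1}$-unitary frame are the global functions
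\[
A=\gamma H(dz),\quad B=\phi H(dw+c\,dz),\quad p=g(\partial_z-c\partial_w)/\gamma,\quad q=g(\partial_w)/\phi .
\]
They satisfy, pointwise,
\begin{equation}\label{alg}
pA=qB\ge1,\qquad {\det}_{h_{1,1}}g=q/A,\qquad \tfrac12h_{1/A,1/B}\le g\le2h_{p,q}.
\end{equation}
By \eqref{boch}, $\Box\log q\le\Delta\log\phi\le0$. Hence $\bar q(t):=\max q$ is nonincreasing.

Let $\hat g=h_{a(t),b(t)}$, and let $\xi$ be an $\hat H$-unit eigenvector of $H$ with eigenvalue $\mu$. Comparing $H$ and $g$ with their parts along this eigendirection gives
\begin{equation}\label{theta}
\mu\theta\le aA,\qquad \theta\le\mu p/a,\qquad 1-\theta\le\mu q/b.
\end{equation}
Moreover, $-\partial_t\hat H(\xi)=\theta a'/a+(1-\theta)b'/b$.

\begin{prop}\label{imm}
On a foliated model, $T_{\max}=\infty$. If $A_0,B_0$ are the maxima of $A,B$ at time $t_0$, and $A_0\le KB_0$, then for some $N=N(X,K)$
\[
B\le2B_0e^{NA_0(t-t_0)}\qquad\text{for }t\ge t_0.
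\]
\end{prop}

\begin{proof}
Take $a=1/(2A_0)$ and $b=e^{-NA_0(t-t_0)}/(2B_0)$. Then $b\le Ka$, and $\Lambda(t_0)\le1$ by \eqref{alg}. When $1\le\Lambda\le2$, Lemma \ref{trans} and \eqref{theta} give $\theta\le1/2$. So \eqref{up} and \eqref{bg} give
\[
(\log\Lambda)'\le CA_0-NA_0/2<0
\]
for large $N$. Thus $g\ge h_{a,b}$ for $t\ge t_0$, and Theorem \ref{D} applies.
\end{proof}

\subsection{Kodaira surfaces}

\begin{prop}\label{kod}
On a primary Kodaira surface, $g(t)/t\to0$ uniformly.
\end{prop}

\begin{proof}
Let $A_0=\max A(\cdot,0)$. Given $t_0$, take
\[
b=2\bar q(t_0),\qquad a=2\max p(\cdot,t_0)+|\kappa|^2A_0b\,(t-t_0).
\]
Then $\lambda(t_0)\ge1$. Since $1-2\theta\ge-\theta$, \eqref{pb} and \eqref{low} give $\lambda'\ge0$. Hence $p\le a(t)$. As $t_0$ is arbitrary,
\[
\limsup_{t\to\infty}\max p/t\le2|\kappa|^2A_0q_\infty,\qquad q_\infty:=\lim_{t\to\infty}\bar q(t).
\]
By \eqref{alg} it remains to show that $q_\infty=0$.

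Suppose $q_\infty>0$. Let $p\le C_1t$ for $t\ge1$, and take $\hat g=h_{Nt,1}$ with $N=4C_1/q_\infty$. Then $\lambda\le1/\bar q\le1/q_\infty$. Where $\lambda$ is realized, \eqref{theta} gives $\theta\le1/4$ and $q\ge3q_\infty/4$. The determinant $q/A$ is bounded above by \eqref{boch}, so $A\ge1/C$ at that point. Therefore
\[
(\log\lambda)'\ge\frac{|\kappa|^2A}{2Nt}\ge\frac1{C't}.
\]
This contradicts the bound on $\lambda$.
\end{proof}

\subsection{Properly elliptic surfaces}

\begin{prop}\label{ell}
On a principal elliptic bundle over a curve of genus at least two, $C^{-1}h_{t,1}\le g(t)\le Ch_{t,1}$ for $t\ge1$.
\end{prop}

\begin{proof}
Recall that $A\le1/t$. For $\hat g=h_{t,1}$, \eqref{pb} and \eqref{low} give
\[
(\log\lambda)'\ge-A\theta-|\kappa|^2A/t+\theta/t\ge-|\kappa|^2/t^2.
\]
This proves the upper bound.

For $\hat g=h_{\sqrt t,1}$, \eqref{theta} gives $\Lambda\theta\le t^{-1/2}$. Whenever $\Lambda\ge1$, we obtain from \eqref{up}
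\[
(\log\Lambda)'\le|\kappa|^2t^{-3/2}+|\kappa|^2\Lambda\theta/t+\theta/(2t)\le Ct^{-3/2}.
\]
So $B\le\Lambda\le C$, and the lower bound follows from \eqref{alg}.
\end{proof}

\subsection{Inoue surfaces of type $S^0$}

Here we need a Harnack inequality for $q$ before uniform parabolicity is known. We use Krylov--Safonov theory only near the extreme values of $q$, and connect the two ranges by Moser's logarithmic estimate \cite{Mos}.

\begin{prop}\label{ino}
On an Inoue surface of type $S^0$, for $t\ge1$ we have $p\le Ct$, $q\ge\bar q(t)/C$ and $\bar q(3t)\ge\bar q(t)/C$.
\end{prop}

\begin{proof}
Since $c=0$, \eqref{boch} gives $\Box\log p\le A\le1/t$. Hence, for $t\ge1$,
\begin{equation}\label{i1}
t\le1/A\le p\le C_1t,\qquad1\le qB\le C_1,\qquad q\le C_1 .
\end{equation}
So $g$ is pointwise uniformly equivalent to $h_{t,q}$. Put $f=-\log q$. Then $\Box f\ge0$ and $\min f$ is nondecreasing. Proposition \ref{imm} and \eqref{i1} give $C_0=C_0(X,C_1)>0$ with
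\begin{equation}\label{i2}
\max f(\cdot,t')\le\max f(\cdot,t)+C_0\qquad\text{for }1\le t\le t'\le3t.
\end{equation}
It remains to bound $\osc f$. By \eqref{i2}, it suffices to find $M_0$ such that, for $\sigma\ge1$,
\[
\osc f(\cdot,\sigma)\ge M_0\quad\Longrightarrow\quad\osc f(\cdot,3\sigma)\le\osc f(\cdot,\sigma).
\]
The solution $\sigma^{-1}g(\sigma t)$ also satisfies \eqref{i1}. We may thus take $\sigma=1$, provided that all constants depend only on $X$ and $C_1$.

Let $m$ and $M$ be the minimum and maximum of $f(\cdot,1)$, so that $m\le f\le M+C_0$ on $[1,3]$. Put $L=C_0+1+\log(2+2C_1)$ and
\[
\mathcal U_+=\{f>M-L\}\subset X\times[1,2],\qquad\mathcal U_-=\{f<m+L\}\subset X\times[2,3].
\]
We measure sets by $dV\,dt$, where $dV$ is the normalized volume form of $h_{1,1}$.

\smallskip\emph{Step 1. There is $\delta>0$ such that $\osc f(\cdot,3)\le M-m$ if $|\mathcal U_+|\le\delta$ or $|\mathcal U_-|\le\delta$.}

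Let $\ell$ be the largest eigenvalue of $H$ relative to the inverse of $\hat g=h_{1,e^{L-M}}$. By \eqref{i1},
\[
e^{f-M+L}\le\ell\le1+C_1e^{f-M+L}.
\]
On $\mathcal U_+$ the metrics $g$ and $\hat g$ are uniformly equivalent. By \eqref{visc} and \eqref{bg}, there is $N\ge1$ with $\Box\ell^N\le C$ on $\mathcal U_+$. On the respective time intervals, set
\[
u_+=\max\{\ell^N-(1+2C_1)^N,0\},\qquad u_-=\max\{m+C_0+1-f,0\}.
\]
Each $u_\pm$ is bounded, has its support in $\mathcal U_\pm$, and satisfies $\Box u_\pm\le C$ in the viscosity sense where it is positive.

Lift to $\Hy\times\C$ and put $w'=sw$, where $s=e^{-M/2}$ for $u_+$ and $s=e^{-m/2}$ for $u_-$. Note that $s\le C$. Every point of $X$ has a lift whose coordinate $z_0$ lies in a fixed compact set. Consider the $(z,w')$-ball of small fixed radius $r$ about this lift. At points of $\mathcal U_\pm$ over this ball, $g$ is uniformly equivalent to the Euclidean metric. Thus
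\[
\partial_tu_\pm\le\mathcal M^+(D^2u_\pm)+C\chi,
\]
where $0\le\chi\le1$ is continuous, equals $1$ on the support of $u_\pm$, and vanishes outside $\mathcal U_\pm$. At zeros of $u_\pm$ this inequality is automatic.

The ball is covered by $Cs^{-2}$ sets $\{|z-z_0|<r,\ |w-w_j|<1\}$. These have bounded $h_{1,1}$-diameter, so they project to $X$ with bounded multiplicity. Lebesgue measure in $(z,w')$ is comparable to $s^2dV$. So the part of $\mathcal U_\pm$ over the ball has Lebesgue measure at most $C|\mathcal U_\pm|$. The local maximum principle gives
\[
u_+(\cdot,2)\le C|\mathcal U_+|^{1/5},\qquad u_-(\cdot,3)\le C|\mathcal U_-|^{1/5}.
\]
Choose $\delta$ with $C\delta^{1/5}\le1$. If $|\mathcal U_+|\le\delta$, then $\ell(\cdot,2)\le2+2C_1$. So $f(\cdot,2)\le M-C_0$, and $f(\cdot,3)\le M$ by \eqref{i2}. If $|\mathcal U_-|\le\delta$, then $f(\cdot,3)\ge m+C_0$. Either way $\osc f(\cdot,3)\le M-m$.

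\smallskip\emph{Step 2. If both sets have measure at least $\delta$, then $M-m\le C$.}

The function $\psi=\log(1+f-m)\ge0$ satisfies $\Box\psi\ge|\partial\psi|^2_g$. Put $I=\int\psi\,dV$ and $J=I+t$. The density of $dV$ is a multiple of $1/y$, so Lemma \ref{W} gives $\int g(W)\,dV\le2$ for $t\geq1$. Also $\int\Delta\psi\,dV=-\int W\psi\,dV$. Since $g\le Ch_{1,1}$ on $[1,3]$, the Poincar\'e inequality of $h_{1,1}$ yields
\[
J'\ge\frac12\int|\partial\psi|_g^2\,dV\ge\frac1C\int(\psi-I)^2dV.
\]
Some time slice of $\mathcal U_+$ has measure at least $\delta$. As $J$ is nondecreasing, $J(2)\ge\delta\log(1+M-m-L)$ whenever $M-m\ge L$.

On $\mathcal U_-$ we have $\psi\le\log(1+L)$. So if $M-m$ is large, then $I-\psi\ge J/2$ on $\mathcal U_-$. Integrating $J'/J^2$ over $[2,3]$ gives $1/J(2)\ge\delta/(4C)$. This bounds $M-m$, and the two steps together provide $M_0$.
\end{proof}

\section{Blowdown limits}\label{blow}

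Let $X$ be as in Proposition \ref{ell} or \ref{ino}. In both cases $\widetilde X=\Hy\times\C$ and $\gamma=1/(2y^2)$. Fix $x_0=(z_0,0)$ and put
\[
s_\sigma^2=q(x_0,\sigma)/\sigma,\qquad\delta_\sigma(z,w)=(z,w/s_\sigma),\qquad g_\sigma(t)=\sigma^{-1}\delta_\sigma^*g(\sigma t).
\]
Since $q$ is bounded, $s_\sigma\to0$ as $\sigma\to\infty$.

\begin{prop}\label{lim}
The conclusions of Theorem \ref{C} hold on $X$ with these maps $\delta_\sigma$. Moreover, $g(t)/t\to\gamma|dz|^2$ uniformly on $X$.
\end{prop}

\begin{proof}
By the two propositions, for $\sigma t\ge1$ the metric $g_\sigma(t)$ is uniformly equivalent to
\begin{equation}\label{eq}
t\gamma|dz|^2+\frac{\bar q(\sigma t)}{\bar q(\sigma)}\,\phi\,|dw+s_\sigma c\,dz|^2 .
\end{equation}
The ratio $\bar q(\sigma t)/\bar q(\sigma)$ is bounded above and below for $t$ in compact subsets of $(0,\infty)$, and it is at least $1$ for $t\le1$. Proposition \ref{reg} therefore gives local bounds on all derivatives of $g_\sigma$. For large $\sigma$, the image under $\delta_\sigma$ of a fixed compact set covers $X$. So the bounds at $t=1$ prove $|\Omega|+|\nabla T|+|T|^2\le C/t$.

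Let $g_\infty$ be a subsequential limit. It is invariant under all limits of deck transformations conjugated by $\delta_\sigma$. In the elliptic case these include all translations in $w$, and the fundamental group of the base acting on $z$ alone. In the Inoue case they include $(z,w)\mapsto(\alpha z,\beta w)$. They also include all translations in $\R\times\C$, because the lattice has dense projection to $\R$ and $s_\sigma\to0$. In both cases the invariance group acts cocompactly, so the maximum principle applies to invariant functions.

Write
\[
g_\infty=a\gamma|dz|^2+v^{-1}|dw+\eta\,dz|^2,\qquad F=\gamma^{-1}\partial_{\bar z}\eta,
\]
where $a,v,\eta$ are functions of $(z,t)$. The function $|F|^2/(a^2v)$ is invariant: up to a constant, it is the squared norm of one component of the torsion. By \eqref{eq} and the torsion bound,
\begin{equation}\label{zero}
a\le Ct,\quad\phi v\le C,\quad|\eta|^2\le Ct\gamma v,\quad|F|^2/v\le Ct\qquad\text{for }0<t\le1.
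\end{equation}
We have $H^{1\bar1}=1/(a\gamma)$, $H^{2\bar1}=-\eta H^{1\bar1}$ and $H^{2\bar2}=v+|\eta|^2H^{1\bar1}$. Substituting in \eqref{P} gives
\[
\partial_ta=\gamma^{-1}\partial_z\partial_{\bar z}\log a+1,\qquad\partial_t\eta=\partial_z(F/a),\qquad\Box v=|F|^2/a^2 .
\]

By the first equation, $\max|a-t|$ is nonincreasing. It tends to zero as $t\to0$, so $a=t$. The second equation now gives $\Box F=0$. The function $|F|^2/v$ is convex in $(F,v)$ and nonincreasing in $v$, so it is a subsolution. By \eqref{zero} it vanishes. Then $\partial_t\eta=0$, and \eqref{zero} gives $\eta=0$.

We are left with $t\partial_tv=\gamma^{-1}\partial_z\partial_{\bar z}v$. In the elliptic case this is the heat equation on the compact base, in the time $\log t\in\R$. In the Inoue case, $k=yv/t$ is a periodic function of $r=\log y$, and it satisfies
\[
t\partial_tk=\tfrac12\partial_r^2k-\tfrac32\partial_rk .
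\]
A positive eternal solution of either equation is constant. Indeed, its mean is constant and bounds each Fourier coefficient, while any nonconstant mode grows exponentially backwards in time. The choice of $s_\sigma$ makes the constant equal to $1$.

Thus $g_\infty$ is the metric stated in Theorem \ref{C}, and the whole family $g_\sigma$ converges. The limit is an expanding soliton, since $g_\infty(t)=t\,\varphi_t^*g_\infty(1)$ with $\varphi_t(z,w)=(z,w/\sqrt t)$ or $(z,w/t)$, respectively.

Finally, $g(\sigma)/\sigma=(\delta_\sigma^{-1})^*g_\sigma(1)$ and $\delta_\sigma^{-1}(z,w)=(z,s_\sigma w)$. On a bounded fundamental domain this converges uniformly to $\gamma|dz|^2$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{A}, \ref{B} and \ref{C}]
Theorem \ref{A} follows from the list in Section \ref{models} and Propositions \ref{fin}, \ref{sym} and \ref{imm}. Theorem \ref{C} follows from Proposition \ref{lim}, and from Proposition \ref{sym} with $\delta_\sigma=\mathrm{id}$. Parts i), ii) and v) of Theorem \ref{B} follow from Propositions \ref{sym} and \ref{kod}. All these statements descend from finite covers.

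In cases iii) and iv), $g(t)/t\ge\gamma|dz|^2$ by Lemma \ref{trans}, and $g(t)/t\to\gamma|dz|^2$ uniformly by Proposition \ref{lim}. Hence the distance functions of $g(t)/t$ converge pointwise to the length pseudodistance $d_\gamma$ of $\gamma|dz|^2$. They are uniformly Lipschitz, so the convergence is uniform. The Gromov--Hausdorff limit is therefore the metric quotient of $(X,d_\gamma)$.

On a properly elliptic surface the fibers are connected, and this quotient is the base with its orbifold metric $g_{KE}$. On $S^0$, consider the map $\log y:X\to\R/(\log\alpha)\mathbb Z$. The leaves $\{z=\mathrm{const}\}$ are dense in its fibers, so $d_\gamma$ vanishes on each fiber. The quotient is a circle of length $\log\alpha$.
\end{proof}

\end{document}
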